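# Separable Axisymmetric Stationary Spacetimes of Constant Scalar Curvature in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study four-dimensional axisymmetric stationary spacetimes with constant Ricci scalar and separable geodesics. First we find all such metrics in Carter's canonical class. The main family deforms the known quartic solutions by one parameter, and it has geodesically complete members with no ring singularity. We then treat the general separable metric, with arbitrary radial and angular functions. Suppose it is asymptotically flat or (anti-)de Sitter, with radial functions analytic at infinity. We prove that the single equation $R=k$ then forces it to be spherically symmetric or Kerr–Newman–(anti-)de Sitter, with a charge term of either sign.

## 1. INTRODUCTION

The Kerr–Newman–(A)dS metrics have constant scalar curvature and a Carter constant. Assafari, Fadhilla, Gunara, Hasanuddin and Wiliardy [1] replaced the two structure functions of Kerr–(A)dS by arbitrary functions and solved $R=k$. They obtained quartic polynomials and a ring singularity. Locally these are the metrics of Carter [2] and Plebański [3], with squared charge of either sign. Kerr–Schild ansätze in braneworld and $f(R)$ gravity give members of the same family [4, 5].

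The general separable metric [6] has much more freedom, and it underlies the usual parametrizations of non-Kerr black holes [7–9]. Full systems of field equations have been integrated in subclasses of it [2, 10, 11]. Baines [12] recently characterized Kerr without field equations, assuming a Killing–Yano tensor and a separable Teukolsky equation. The equation $R=k$ alone looks much weaker, since its static spherical solutions contain an arbitrary function [13]. However, attempts to rotate those solutions by the Newman–Janis method fail to preserve it [14].

Here we determine what $R=k$ allows. In Carter's class we find all solutions (Theorem 1). Our main result (Theorem 2) concerns the general separable metric: under asymptotic conditions, $R=k$ by itself gives the Kerr–Newman–(A)dS family unless the metric is spherically symmetric. We assume no Killing–Yano tensor, Kerr–Schild form, Petrov type, equatorial symmetry or horizon, and we do not assume Kerr's angular functions.

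Section 2 reviews separable metrics and proves two lemmas. Section 3 treats Carter's class. Section 4 proves the main theorem and then constructs solutions without singularities. Section 5 concludes.

## 2. SEPARABLE SPACETIMES: A QUICK REVIEW

Let $z^a=(t,\varphi)$ be Killing coordinates. We call $g$ *separable* if it has the Benenti–Francaviglia form [6]

$$g^{-1}=\frac1S\left(\epsilon\,\partial_x^2+\partial_y^2+M^{ab}\partial_a\partial_b\right),\qquad S=\sigma(x)+\tau(y),\qquad M=F(x)+G(y). \tag{1}$$

Here $F,G$ are symmetric $2\times2$ matrices and $\epsilon=\pm1$. The coefficients of $\partial_x^2$ and $\partial_y^2$ have been normalized by the choice of $x$ and $y$. Put $D=\det M$, and let $\nabla$ refer to the flat metric $\epsilon\,dx^2+dy^2$. The Ricci scalar, derived in the Appendix, is given by

$$SR=\nabla^2\ln D-\tfrac12|\nabla\ln D|^2+\frac{\epsilon\det M_x+\det M_y}{2D}-3\nabla^2\ln S-\tfrac32|\nabla\ln S|^2+\tfrac32\nabla\ln S\cdot\nabla\ln D. \tag{2}$$

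We will continue (2) to complex $y$ and examine its poles. A curve $y=y_0(x)$ is *null* if $y_0'^2=-\epsilon$.

**Lemma 1.** *Let $R=k$, with $S$ and $M$ holomorphic near a curve $y=y_0(x)$. Suppose $S$ and $D$ vanish along it to orders $(i,j)=(0,1)$, $(1,1)$ or $(1,0)$. Then the curve is null. In the last case $D/\sigma'^2$ is a nonzero constant along it.*

*Proof.* The coefficient of $(y-y_0)^{-2}$ in (2) is

$$(1+\epsilon y_0'^2)\left(-j-\tfrac12j^2+3i-\tfrac32i^2+\tfrac32ij\right),$$

and the second factor is $\pm\frac32$. So the curve is null.

In the last case take null coordinates $w_\pm$ in which the curve is $w_+=0$, and write $S=w_+S_1(w_-)+O(w_+^2)$. The residue of (2) is $3\partial_-\ln D-6\partial_-\ln S_1$. On the curve, $S_1$ is a constant multiple of $\sigma'$. ∎

**Lemma 2.** *Let $R=k$. For $x$ near an end of its range, consider a simple zero of $S$ and two zeros of $D$, counted with multiplicity, which stay apart from all other zeros. Assume that:*

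- *any two of these three curves are identical or disjoint, and any two null ones are identical;*
- *$D\to0$ and $\sigma'\to\infty$ along the zero of $S$.*

*Then the three curves coincide.*

*Proof.* If the zeros of $D$ were distinct, both would be null by Lemma 1, hence identical. So $D$ has a double zero. If the zero of $S$ were a different curve, $D/\sigma'^2$ would be a nonzero constant on it. But this quotient tends to $0$. ∎

## 3. CARTER SPACETIMES

Carter's canonical metric [2], with both separation functions nonconstant and used as coordinates, is

$$g=S\left(\frac{d\xi^2}{AU}+\frac{d\eta^2}{BV}\right)-\frac{A(d\psi_0-\eta\,d\psi_1)^2+B(d\psi_0-\xi\,d\psi_1)^2}{S},\qquad S=\xi-\eta. \tag{3}$$

Here $A,U$ depend on $\xi$ and $B,V$ depend on $\eta$. This is (1) with $\epsilon\xi_x^2=AU$, $\eta_y^2=BV$ and

$$M=-\frac{(\xi\partial_0+\partial_1)^2}{A}-\frac{(\eta\partial_0+\partial_1)^2}{B}.$$

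We have $D=S^2/(AB)$, $\epsilon\det M_x=-U/A$ and $\det M_y=-V/B$. Define

$$[A]=UA''+\tfrac12U'A',\qquad [B]=VB''+\tfrac12V'B'.$$

By (2), the equation $R=k$ becomes

$$(A-B)(U-V)-S(AU'-BV')=2S^2(\mathsf a+\mathsf b),\qquad \mathsf a=[A]+k\xi,\quad \mathsf b=[B]-k\eta. \tag{4}$$

### 3.1 The Functions $A$, $B$, $U$ and $V$

**Theorem 1.** *Let $A,B,U,V$ be real-analytic and nowhere zero. The metric (3), of any signature, has $R=k$ if and only if, after a common translation of $\xi$ and $\eta$, one of the following holds with constants $c,e,w$.*

- **I.** *$U=W(\xi)$ and $V=W(\eta)$, where $W(X)=w_2X^2+w_1X+w_0$, and*
$$[A]+\tfrac12w_2A=c-k\xi,\qquad [B]+\tfrac12w_2B=k\eta-c.$$
- **II.** *$k=0$, $A=B=c$, $U'=V'=e$.*
- **III.** *$k=0$, $A=c\xi$, $B=c\eta$, $U=w+e\xi$, $V=w-e\eta$.*
- **IV.** *$A=-B=c$, $U=W(\xi)$, $V=W(\eta)$, where $W$ is a cubic with leading coefficient $-2k/c$.*
- **V.** *$A^2=c\xi^3$, $B^2=c\eta^3$, $U=eA$, $V=-eB$, $k=-17ce/8$.*

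*Proof.* Substitution shows that each family solves (4). For the converse, "quadratic" will mean a polynomial of degree at most two. The coefficients of $U,V,A,B$, when polynomial, are written $u_j,v_j,a_j,b_j$.

*Case 1: $U$ and $V$ are quadratic.* Let $d=U-V$, as a polynomial in one variable. Then (4) reads

$$A(\xi)d(\eta)-S^2(2\mathsf a+u_2A)=B(\eta)d(\xi)+S^2(2\mathsf b+v_2B). \tag{5}$$

If $d=0$, this separates and gives I.

Suppose $d\ne0$. The left side of (5) is polynomial in $\eta$ and the right side in $\xi$, so both equal a polynomial $\Pi(\xi,\eta)$. On the diagonal $\Pi=Ad=Bd$, $\Pi_\eta=Ad'$ and $\Pi_\xi=Bd'$. Hence $(Ad)'=2Ad'$, so $A$ and $B$ are the same polynomial $c\,d$.

The two brackets in (5) are now opposite constants. With $W=U+V$, their difference and sum give

$$c(2dd''+d'^2+d_2d)+4kX=\text{const},\qquad 2Wd''+W'd'+w_2d=0.$$

The first equation forces $d_2=k=0$. The second gives III if $d_1\ne0$, and II if $d_1=0$.

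*Case 2: $U$ or $V$ is not quadratic.* Exchanging $(\xi,A,U)$ with $(\eta,B,V)$ changes $g$ to $-g$ and preserves the list. So assume $U'''\not\equiv0$.

Applying $\partial_\xi^3\partial_\eta^3$ to (4) gives $A'''V'''+B'''U'''=0$. If $V'''\equiv0$, then $B'''\equiv0$ and (4) is polynomial in $\eta$. Setting $\eta=\xi$ then gives $A=B$. So in every case

$$A=\nu U+q_1,\qquad B=-\nu V+q_2,$$

with $\nu$ constant and $q_1,q_2$ quadratic. Equation (4) becomes

$$A(U-SU')-2S^2\mathsf a-q_2(\eta)U=-B(V+SV')+2S^2\mathsf b+q_1(\xi)V.$$

Both sides equal a polynomial $\Pi$ that is quadratic in each variable. Put $\pi(X)=\Pi(X,X)$. Expanding about the diagonal, we find

$$U(A-q_2)=\pi(\xi),\qquad V(q_1-B)=\pi(\eta), \tag{6}$$

$$AU'-q_2'U\ \text{is a polynomial},\qquad 2[A]+\tfrac12q_2''U\ \text{and}\ 2[B]+\tfrac12q_1''V\ \text{are quadratic}. \tag{7}$$

(a) *$\nu\neq0$.* Put $h=\frac12(q_1+q_2)$, $f=\frac12(q_2-q_1)$ and $H=A-h=\nu U-f$. By (6), $H^2=\delta:=\nu\pi+f^2$, which has degree at most four. Since $U$ is not quadratic, $H$ is irrational. The irrational part of the first condition in (7) is $hH'-h'H=0$, so $h=0$.

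The rational and irrational parts of the second condition now give

$$\delta''-\frac{\delta'^2}{4\delta}\ \text{is a polynomial},\qquad 2fH''+f'H'+\tfrac12f''H=0.$$

Thus $\delta$ has no simple root. It has a root of odd multiplicity, so $\delta=c\xi^3$ after a translation. The last equation then forces $f=0$, and (6) gives V.

(b) *$\nu=0$, and the polynomials $A$ and $B$ differ.* By (6), $U$ and $V$ are the same rational function $\pi/(A-B)$. By (7), both $(4a_2+b_2)U+A'U'$ and $(a_2+4b_2)U+B'U'$ are quadratic.

At a pole of $U$ of order $m$ we would need $A'=B'=0$ and

$$(4-2m)a_2+b_2=a_2+(4-2m)b_2=0.$$

Then $A$ and $B$ would be constant, and $U$ would have no pole. So $U$ is a polynomial of degree $m=3$ or $4$. The same equations with $4+2m$ in place of $4-2m$ give $a_2=b_2=0$.

In terms of second divided differences, (4) is now

$$-A\,U[\xi,\xi,\eta]-B\,U[\xi,\eta,\eta]=A'U'(\xi)+B'U'(\eta)+2kS.$$

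The coefficients of $\xi^{m-1}$ and $\eta^{m-1}$ give $a_1=b_1=0$. For $m=4$ we then get $3A+B=A+3B=0$, which is impossible. For $m=3$ we get IV.

(c) *$\nu=0$, and $A$ and $B$ are the same polynomial.* Then (4) reads

$$(UA'-AU')(\xi)-(VA'-AV')(\eta)=S\,(f_1(\xi)+f_2(\eta)),$$

where $f_1=5a_2U+A'U'+2k\xi$ and $f_2=5a_2V+A'V'-2k\eta$. Applying $\partial_\xi\partial_\eta$ shows that $f_1'=f_2'$ is constant.

If $A$ is constant, then $k=0$ and $U'$ is constant, a contradiction. Otherwise, eliminating $U'$ between $f_1$ and $UA'-AU'$ shows that $(A'^2+5a_2A)U$ is a polynomial. So $U$ is rational. A pole of order $m$ would require $A'=0$ there and $(5-2m)a_2=0$, making $A$ constant. A polynomial $U$ of degree at least three would give $f_1$ degree at least two. So this case does not occur. ∎

### 3.2 The Main Family

Since $\det g=S^2/(UV)$, a Lorentzian member of family I has a $W$ that changes sign. An affine change of $\xi,\eta$, together with their exchange and rescalings, gives $W=4X(1+\beta X)$ and

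$$\xi=\beta^{-1}\sinh^2(\sqrt\beta\,\rho),\qquad \eta=-\beta^{-1}\sin^2(\sqrt\beta\,\chi),\qquad \beta\in\mathbb R.$$

With $\Delta_\rho=A$ and $\Delta_\chi=-B$, the metric is

$$g=S\left(\frac{d\rho^2}{\Delta_\rho}+\frac{d\chi^2}{\Delta_\chi}\right)-\frac{\Delta_\rho}{S}(d\psi_0-\eta\,d\psi_1)^2+\frac{\Delta_\chi}{S}(d\psi_0-\xi\,d\psi_1)^2, \tag{8}$$

where

$$\Delta_\rho''+2\beta\Delta_\rho=c-k\xi,\qquad \Delta_\chi''-2\beta\Delta_\chi=k\eta-c.$$

For $\beta=0$, $\rho=r$ and $\chi=a\cos\theta$, these are exactly the quartic solutions of [1]. They include the Kerr–Newman–(A)dS metrics

$$\Delta_\rho=(\rho^2+a^2)(1+\lambda\rho^2)-2\mathcal M\rho+Q,\qquad \Delta_\chi=(a^2-\chi^2)(1-\lambda\chi^2),\qquad \lambda=-\frac k{12}, \tag{9}$$

where we allow any real $Q$.

For $\beta\neq0$, taking real solutions, we obtain

$$\begin{aligned}\Delta_\rho&=c_0-\frac{k}{12\beta^2}\cosh(2\sqrt\beta\rho)+c_1\cos(\sqrt{2\beta}\rho)+c_2\sin(\sqrt{2\beta}\rho),\\ \Delta_\chi&=c_0-\frac{k}{12\beta^2}\cos(2\sqrt\beta\chi)+c_3\cosh(\sqrt{2\beta}\chi)+c_4\sinh(\sqrt{2\beta}\chi).\end{aligned} \tag{10}$$

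The form (8) is that of Wahlquist's perfect fluid [15], although the functions (10) are different. Hinoue, Houri, Rugina and Yasui [16] computed the Ricci tensor of (8) for arbitrary structure functions and imposed the perfect fluid equations. The trace of their formulas agrees with (4). In Theorem 1 this form is derived rather than assumed.

The parameter $\beta$ cannot be removed. The vector $\ell=\partial_\rho+(\xi\partial_0+\partial_1)/\Delta_\rho$ generates a shear-free null geodesic congruence, so it is a principal null direction. Its expansion is $S_\rho/2S$ and its twist is $S_\chi/2S$. The Raychaudhuri equation gives

$$R_{\mu\nu}\ell^\mu\ell^\nu=-2\beta.$$

This component vanishes on the principal null directions of every metric with $\beta=0$. Hence (10) is not isometric to any solution of [1–3].

## 4. SPACETIMES OF CONSTANT RICCI SCALAR

We return to the general metric (1), with smooth angular functions. Write $s=\sin^2\theta$ and $p=\cos\theta$.

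We call (1) **asymptotically flat** if $k=0$, $\epsilon=1$, $y=\theta\in(0,\pi)$, and the following hold with $r=e^x$.

- For large $r$, $\sigma$ and $F$ are convergent Laurent series in $1/r$, with at most a pole at infinity.
- The functions $\tau$ and $G^{tt}$ are bounded, as they are when the axis is regular.
- As $r\to\infty$, we have $S/r^2\to1$, $g^{tt}\to-1$, $r^2s\,g^{\varphi\varphi}\to1$ and $r^2g^{t\varphi}\to0$.

We call (1) **asymptotically anti-de Sitter** ($\epsilon=1$) or **de Sitter** ($\epsilon=-1$) if, after scaling to $k=-12\epsilon$, the following hold as $x\to0^+$.

- The functions $x^2\sigma$ and $F$ are analytic at $x=0$, with values $1$ and $0$.
- The boundary metric $g_0=dy^2+(G^{-1})_{ab}dz^adz^b$ equals $N^{-2}(-\epsilon\,dt^2+d\theta^2+s\,d\varphi^2)$. Here $\theta=\theta(y)$ covers $(0,\pi)$, and $N(\theta)$ is a smooth positive function on the sphere.
- The trace-free Ricci tensor is $O(x^3)$ in an orthonormal frame, which is the usual falloff for matter.

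**Theorem 2.** *Let $g$ be a separable metric of constant scalar curvature which is asymptotically flat, anti-de Sitter or de Sitter. Then near infinity $g$ is spherically symmetric, or has constant curvature, or is the Kerr–Newman–(A)dS metric (9) with real $\mathcal M$, $a$ and $Q$.*

If $g$ is analytic, the local conclusion extends to the whole connected spacetime. The proof occupies Sections 4.1–4.3.

### 4.1 The Angular Functions for $k=0$

Moving a constant matrix between $F$ and $G$, we may write

$$M^{tt}=\gamma(\theta)-f(x),\qquad M^{t\varphi}=\omega(x),\qquad M^{\varphi\varphi}=\frac1s+\mu(x), \tag{11}$$

with $\sigma\sim f\sim r^2$ and $\omega,\mu=O(1/r)$. Put

$$\hat D=sD=(\gamma-f)(1+\mu s)-\omega^2s.$$

Then (2) becomes

$$\begin{aligned}SR={}&\nabla^2\ln\hat D-\tfrac12|\nabla\ln\hat D|^2-3\nabla^2\ln S-\tfrac32|\nabla\ln S|^2+\tfrac32\nabla\ln S\cdot\nabla\ln\hat D\\&+2+\cot\theta\,\partial_\theta(2\ln\hat D-3\ln S)-\frac{\epsilon s(f'\mu'+\omega'^2)+2\gamma'\cot\theta}{2\hat D}.\end{aligned} \tag{12}$$

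Primes on radial functions denote $d/dx$, and primes on angular functions denote $d/d\theta$.

**Step 1: the first two orders in $1/r$.** Let $u=\ln(S/r^2)$, $v=\ln(-M^{tt}/r^2)$ and $w=\ln(1+\mu s)$. The linear part of (12) is

$$(\partial_x^2+\partial_x+\Delta_{S^2})(v-3u)+(\partial_x^2+2\partial_x+\partial_\theta^2+2\cot\theta\,\partial_\theta)w.$$

Write $\mu=\mu_1/r-\alpha/r^2+\cdots$. At order $r^{-1}$ we get $\mu_1(6-9s)=0$, so $\mu_1=0$. At order $r^{-2}$ the nonlinear terms do not depend on $\theta$, and we get

$$(\Delta_{S^2}+2)(\gamma+3\tau)=-8\alpha p^2+\text{const}.$$

Since $\gamma$ and $\tau$ are bounded,

$$\gamma+3\tau=q(p):=2\alpha p^2+e_1p+e_0,\qquad e_0,e_1\in\mathbb R. \tag{13}$$

We use (13) to eliminate $\gamma$.

**Step 2: every $\theta$-interval has a subinterval on which $\tau$ is algebraic in $p$.** Choose a subinterval for which the Zariski closure $Z\subset\mathbb C^5$ of the curve $(\cos\theta,\sin\theta,\tau,\tau',\tau'')$ is minimal. Every smaller interval has the same closure, and so $Z$ is irreducible. Suppose that $p$ and $\tau$ are algebraically independent on $Z$.

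For each large $x$, multiplying (12) by $s\hat D^2S^2$ gives a polynomial that vanishes on $Z$. On the fibre $\tau=-\sigma(x)$ it reduces to

$$s\hat D^2(\sigma'^2+\tau'^2)=0.$$

On this fibre $\hat D$ is a polynomial in $p$. It is not the zero polynomial, because its value at $p=1$ is $q(1)+3\sigma-f\sim2r^2$.

If $\tau$ and $\tau'$ were also algebraically independent, then all but finitely many fibres of $\tau$ would have a component on which neither $p$ nor $\tau'$ is constant. This contradicts the last equation. Hence, on a subinterval, $\tau'=\psi(\tau)$ for a nonzero algebraic function $\psi$, and $\tau''=\psi\,d\psi/d\tau$.

Now (12) is an algebraic relation between $p$ and $\tau$. As they are independent, it holds identically. Fix $\tau$ and let $\theta\to0$. The residue of (12) is $-3\psi\,(1/\hat D+1/S)$. But at $\theta=0$ we have $\hat D+S=q(1)-f+\sigma-2\tau$, which does not vanish identically in $\tau$. This contradiction proves the claim.

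Fix such a subinterval, and let $\mathcal C$ be the compact Riemann surface of $\tau(p)$. Equation (12) is rational in $p$ and the $p$-derivatives of $\tau$. It therefore holds on $\mathcal C$ for every large $r$.

**Step 3: $\tau$ has no pole over a finite value of $p$.** Suppose $\tau$ grows like $(\theta-\theta_0)^{-m}$ with $m>0$. For large $r$, so do $S$ and $\hat D$. The coefficient of $(\theta-\theta_0)^{-2}$ in (12) is $-2m-\frac12m^2$ if $\sin\theta_0\ne0$, and $-\frac12m^2$ if $\sin\theta_0=0$. Neither vanishes.

**Step 4: the points over $p=\infty$.** At such a point, $\tau$ and $\gamma$ are Puiseux series in $1/p$. Let $\kappa\in(0,\infty]$ be the largest number for which

$$\tau,\gamma=O(p^{2/\kappa}),\qquad \mu=O(r^{-2\kappa}),\qquad \omega=O(r^{1-\kappa}).$$

Suppose $\kappa<\infty$, and put $m=2/\kappa$. Denote the coefficients of these four powers by $\tau_*,\gamma_*,\mu_*,\omega_*$. They are not all zero, and $\mu_*,\omega_*$ are real.

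Set $p=r^\kappa z$ and let $r\to\infty$. Then

$$S/r^2\to S_*=1+\tau_*z^m,\qquad \hat D/r^2\to D_*=(\gamma_*z^m-1)(1-\mu_*z^2)+\omega_*^2z^2,$$

locally uniformly on the logarithmic cover of $z\ne0$. Put $u=\ln S_*$ and $d=\ln(-D_*)$, and let a dot denote $z\,\partial_z$. The limit of (12) is

$$\begin{aligned}&(\kappa^2-1)\left(\ddot d-\tfrac12\dot d^2-3\ddot u-\tfrac32\dot u^2+\tfrac32\dot u\dot d\right)-(\kappa+2)\dot d+3(\kappa+1)\dot u\\&\qquad+\frac{\left[(\kappa-1)^2\omega_*^2-4\kappa\mu_*\right]z^2+2m\gamma_*z^m}{2D_*}=0.\end{aligned} \tag{14}$$

We claim that $\kappa=1$. Suppose not. The double poles of (14) show, as in Lemma 1, that $D_*$ has no simple zero and that every zero of $S_*$ is a zero of $D_*$. This excludes $\mu_*=\omega_*=0$. Hence $2\kappa$ is an integer, $2\kappa\ge3$, and $\alpha=0$. Three cases remain.

(a) *$\tau_*=\gamma_*=0$.* Then $D_*=-1+(\mu_*+\omega_*^2)z^2$, so $\mu_*=-\omega_*^2$. Equation (14) gives $(\kappa+1)^2\omega_*^2=0$. All four coefficients vanish, a contradiction.

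(b) *$(\tau_*,\gamma_*)\neq0$ and $\kappa\neq2$.* Here $m$ is not an integer, and (13) gives $\gamma_*=-3\tau_*\ne0$. Expand (14) at $z=0$. The coefficient of $z^{2m}$ receives no contribution from $\mu_*$ or $\omega_*$, and it equals

$$\left[-\tfrac{27}{2}m^2(\kappa^2-1)+6m(\kappa+1)\right]\tau_*^2=\frac{m(\kappa+1)(27-21\kappa)}{\kappa}\,\tau_*^2.$$

This is nonzero because $2\kappa$ is an integer.

(c) *$(\tau_*,\gamma_*)\neq0$ and $\kappa=2$.* Now $D_*$ is a polynomial of degree at most three. By the two restrictions on zeros, $D_*=-(1-\nu z)^j$ with $\nu\ne0$ and $j=2$ or $3$, and $\tau_*\in\{0,-\nu\}$.

If $j=2$, then $\gamma_*=2\nu$, $\mu_*=0$ and $\omega_*^2=-\nu^2$. So $\nu$ is purely imaginary, and $e_1=\gamma_*+3\tau_*$ is not real. This contradicts (13).

If $j=3$, then $\gamma_*=3\nu$, $\mu_*=-\nu^2/3$ and $\omega_*^2=-8\nu^2/3$. The last term of (14) is $3\nu z/D_*$, and no other term can cancel its triple pole.

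Thus $\kappa=1$. In that case $\omega_*=0$ and $\mu_*=-\alpha$, and (14) integrates to

$$(1-\gamma_*z^2)(1+\alpha z^2)^2=(1+\tau_*z^2)^3.$$

Therefore $\tau_*=-\gamma_*=\alpha\neq0$.

If $\alpha=0$, it follows that $\kappa=\infty$ at every point over infinity. Then $\mu=\omega=0$, and $\tau,\gamma$ have no poles on $\mathcal C$. So $\tau'=\gamma'=0$ on a dense set of $\theta$, hence everywhere. The metric is spherically symmetric.

If $\alpha\ne0$, then $\kappa\le1$. So every branch satisfies $\tau\sim\alpha p^2$ and $\gamma\sim-\alpha p^2$. We assume this from now on.

**Step 5: the branches coincide.** Fix a branch at infinity and a root $z_0$ of $1+\alpha z^2$. With $z=p/r$,

$$S/r^2\to1+\alpha z^2,\qquad \hat D/r^2\to-(1+\alpha z^2)^2.$$

Both functions are holomorphic in $z$ and in a fractional power of $1/r$. By Weierstrass preparation, $S$ has one zero and $D$ has two zeros near $z_0$, and for large $r$ these curves are identical or disjoint.

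Null curves have the form $p=\frac12(Cr+1/(Cr))$, so only one of them has $p/r\to z_0$. Also $D=\hat D/s\to0$ on the zero of $S$. By Lemma 2, $D$ has a double zero along $S=0$.

On this curve put $T=M^{tt}$ and $Y=M^{\varphi\varphi}$. The equations $D=D_x=0$ read

$$TY=\omega^2,\qquad \mu'T-f'Y=2\omega\omega'.$$

If $\omega\equiv0$, they give $T=Y=0$.

Otherwise $T/\omega$ is a root of the real quadratic $\mu'X^2-2\omega'X-f'$. Hence $T\sim\pm\alpha^{-1/2}r^2\omega$. From $s=1/(Y-\mu)$ we obtain $\alpha(s+1/\mu)\sim-T$. Substituting $\tau=-\sigma$ and $\gamma=T+f$ in (13) gives

$$(1+o(1))\,T+e_1p=f-3\sigma-2\alpha-2\alpha/\mu-e_0. \tag{15}$$

The right side is real and depends only on $r$. There are two cases.

- If $\alpha<0$, then $|\mathrm{Im}\,T|\sim|T|$. Also $z_0$ is real and $\mathrm{Im}\,p^2=O(|T|)$, so $\mathrm{Im}\,p=O(|T|/r)$. This contradicts (15).
- If $\alpha>0$, then $T$ and $s$ are real and $p$ is purely imaginary. So $e_1=0$, and (15) determines the sign of $T$.

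In every remaining case $T$ and $Y$ are determined by $r$. They depend neither on the branch nor on the sign of $z_0$. The same is then true of $s$, of $\tau=-\sigma$ and of $\gamma=T+f$.

Consequently all branches of $\tau$ agree along a curve, and both $\tau$ and $\gamma$ take equal values at $\pm p$. So they are even rational functions of $p$, and by Step 3 they are polynomials.

Thus $\tau_p=-\gamma_p=2\alpha p$ on a dense set, hence everywhere. Absorbing constants into $\sigma$ and $f$, we have

$$\tau=\alpha p^2,\qquad \gamma=\alpha s. \tag{16}$$

### 4.2 The Angular Functions for $k\neq0$

We use the first orders of the Fefferman–Graham expansion [17]. Suppose that

$$g=\zeta^{-2}\left(\epsilon\,d\zeta^2+g_0+\zeta g_1+\zeta^2g_2+\cdots\right)$$

is Einstein up to terms that are $O(\zeta^3)$ in an orthonormal frame. Then $g_1=0$ and $g_2=-\epsilon P$, where $P$ is the Schouten tensor of $g_0$.

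Write $x^2S=1+\sigma_1x+(\sigma_2+\tau)x^2+\cdots$ and $F=F_1x+F_2x^2+\cdots$. We find $g_1=2\sigma_1g_0-G^{-1}F_1G^{-1}$. Its $yy$ component gives $\sigma_1=0$, and then $F_1=0$. Next, with $\zeta=x+\frac14(\sigma_2+\tau)x^3+\cdots$,

$$g_2=\tfrac32(\sigma_2+\tau)g_0-G^{-1}F_2G^{-1}.$$

With primes denoting $d/d\theta$, the Schouten tensor is diagonal, with components

$$P^t{}_t=-\tfrac12(N^2+N'^2),\qquad P^\theta{}_\theta=P^t{}_t+N^2+NN'',\qquad P^\varphi{}_\varphi=P^t{}_t+N^2+NN'\cot\theta.$$

The $tt$ and $\theta\theta$ components of $g_2=-\epsilon P$ give $N^3(N''+N)=F_2^{tt}$. Hence $n=N^2$ satisfies $n'''+4n'=0$.

Regularity at the poles and a constant rescaling of $x,y$ give $n=1-cs$ with $c<1$. The remaining components then give, up to an additive constant in $\tau$,

$$\tau=-\frac{\epsilon(1-c)}{n},\qquad F_2^{tt}=1-c,\qquad F_2^{\varphi\varphi}=-\epsilon c(1-c),\qquad F_2^{t\varphi}=0.$$

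Since $G=\mathrm{diag}(-\epsilon n,\,n/s)$, the matrix $M$ has the form (11) with

$$\gamma=\alpha s,\qquad \alpha=\epsilon c,\qquad f=\epsilon-F^{tt},\qquad \mu=F^{\varphi\varphi}-c.$$

*Suppose $c=0$.* Then $y=\theta$, $\tau$ is constant, and $\hat D=-f-(f\mu+\omega^2)s$. If $f\mu+\omega^2\not\equiv0$, then $D$ has a simple zero on which $s\to\infty$ as $x\to0$. But $s$ stays bounded on a null curve, contrary to Lemma 1. So $\mu=-\omega^2/f$.

The only term of (12) that still depends on $\theta$ is a multiple of

$$f'\mu'+\omega'^2=f^2\left[(\omega/f)'\right]^2.$$

It must vanish. Since $\omega(0)=0$, we get $\omega=\mu=0$, and the metric is spherically symmetric.

*Suppose $c\ne0$.* Then $n_y^2=4n(1-n)(n-1+c)$, so (2) is rational in $n$ and holds for complex $n$. Put $z=n/x^2$ and $z_0=\epsilon(1-c)$. As $x\to0$,

$$x^2S\to1-z_0/z,\qquad x^{-4}\hat D\to-\epsilon(z-z_0)^2.$$

These functions are holomorphic in $(x,z)$ near $(0,z_0)$. A null curve satisfies $n_x^2=4\epsilon n(1-n)(1-c-n)$, which has only one nonzero solution tending to $0$ as $x\to0$. Moreover $D\to0$ and $\sigma'\to\infty$ on the zero of $S$. By Lemma 2, $D$ again has a double zero along $S=0$.

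### 4.3 The Radial Functions

It remains to treat $\alpha\ne0$, which we do for all $\lambda=-k/12\in\{0,\pm1\}$ together. For $k\neq0$, add $\epsilon$ to $\tau$ and subtract it from $\sigma$. In all cases $M$ has the form (11), with

$$\gamma=\alpha s=\frac{\alpha-\tau}{1-\lambda\tau},\qquad \tau_y^2=4\tau(\alpha-\tau)(1-\lambda\tau),\qquad \lambda\alpha<1.$$

The zero of $S$ is at $\alpha s=h:=(\alpha+\sigma)/(1+\lambda\sigma)$. The function $\hat D$ is quadratic in $s$ and has a double root there. So $\hat D=-(h-\alpha s)^2/\Delta$ for some function $\Delta(x)$. Comparing coefficients,

$$f=\frac{h^2}{\Delta},\qquad \mu=-\frac\alpha\Delta,\qquad \omega=a\left(1-\frac h\Delta\right),\qquad a^2=\alpha. \tag{17}$$

At this stage $a$ may be imaginary. Thus

$$M=-\frac{(h\partial_t+a\partial_\varphi)^2}{\Delta}+\frac{(\alpha s\,\partial_t+a\partial_\varphi)^2}{\alpha s}.$$

Set $\xi=\sigma$, $\eta=-\tau$, $\partial_0=\partial_t+\lambda a\partial_\varphi$ and $\partial_1=\alpha\partial_t+a\partial_\varphi$. The metric takes Carter's form (3), with

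$$A=(1+\lambda\xi)^2\Delta,\qquad B=-(1+\lambda\eta)(\alpha+\eta),\qquad V=4\eta.$$

Equation (4) holds for a complex Killing basis as well, and it is now polynomial in $\eta$. At $\eta=\xi$ it gives $(A-B)(U-4\xi)=0$. Since $A(\xi)/B(\xi)=-h/f\to-1$ at infinity, we have $U=4\xi$.

With $\xi=\rho^2$, equation (4) reduces to $A_{\rho\rho}=12\lambda\rho^2+2(1+\lambda\alpha)$. Therefore

$$A=(\rho^2+\alpha)(1+\lambda\rho^2)-2\mathcal M\rho+Q.$$

If $\alpha>0$, this is (9). If $\alpha<0$, the reality of $\omega$ in (17) forces $\Delta=h$, so $\mathcal M=Q=0$. The metric then has constant curvature, since for $\mathcal M=Q=0$ this property is an algebraic identity in $a$. This completes the proof of Theorem 2. ∎

The spherical alternative is necessary, because those solutions contain an arbitrary function [13]. Theorem 2 shows that this freedom disappears entirely under rotation. In particular, the scalar-flat wormholes of [13] have no rotating, scalar-flat counterparts that are separable and asymptotically flat in the above sense.

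Only $R=k$ and the asymptotic conditions were used. The theorem therefore applies to Einstein gravity with any trace-free matter, such as Maxwell, Yang–Mills or conformally invariant scalar fields. It also applies to braneworld vacua, where it establishes the uniqueness of the rotating tidal-charge metric [4] in this class.

### 4.4 Regularity and Horizons

Without the asymptotic conditions, the ring singularity can be avoided. Take $\beta=1$ in (10) and shift $\chi$ by $\pi/2$. Then

$$S=\sinh^2\rho+\cos^2\chi,\qquad \Delta_\rho=c_0-\tfrac{k}{12}\cosh2\rho+c_1\cos\sqrt2\rho+c_2\sin\sqrt2\rho.$$

Choose the even solution

$$\Delta_\chi=c_0+\tfrac k{12}\cos2\chi-b\cosh\sqrt2\chi,$$

with $b$ fixed by $\Delta_\chi(\pm\chi_0)=0$.

**Theorem 3.** *Let $k\le0$, $c_0>|k|/4$ and $c_1^2+c_2^2<c_0^2$. For every sufficiently small $\chi_0>0$, these functions define a real-analytic axisymmetric stationary metric on $\mathbb R^2\times S^2$ with $R=k$. It is geodesically complete and stably causal.*

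*Proof.* Clearly $\Delta_\rho>0$ and $S\ge\cos^2\chi_0>0$. As $\chi_0\to0$, we have $\Delta_\chi''\to-2c_0-k/2<0$ uniformly on $[-\chi_0,\chi_0]$. Hence the zeros $\pm\chi_0$ are simple, and $\Delta_\chi\ge C^{-1}(\chi_0^2-\chi^2)$ with $C$ independent of $\chi_0$.

Put $\nu=2/|\Delta_\chi'(\chi_0)|$, $\psi_1=\nu\varphi$ and $\psi_0=t-\nu\varphi\cos^2\chi_0$, where $\varphi$ has period $2\pi$. The two one-forms in (8) become

$$dt+\nu(\cos^2\chi-\cos^2\chi_0)\,d\varphi,\qquad dt-\nu S_0\,d\varphi,$$

where $S_0=\sinh^2\rho+\cos^2\chi_0$.

Set $\chi=\chi_0\cos\theta$. Both $\Delta_\chi$ and $\cos^2\chi-\cos^2\chi_0$ are $\sin^2\theta$ times positive analytic functions of $\cos\theta$. The choice of $\nu$ removes the conical defect at both poles. So the metric is analytic on $\mathbb R^2\times S^2$.

Next,

$$g^{tt}=-\frac{S_0^2}{S\Delta_\rho}+\frac{(\cos^2\chi-\cos^2\chi_0)^2}{S\Delta_\chi}.$$

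We have $\Delta_\rho\le C'S_0^2$ and $0\le\cos^2\chi-\cos^2\chi_0\le\chi_0^2-\chi^2$. Thus $g^{tt}<0$ everywhere for small $\chi_0$, and the metric is stably causal.

Finally, $E=(\xi\partial_0+\partial_1)/\sqrt{S\Delta_\rho}$ is a smooth unit timelike field. Along a geodesic with velocity $v$, the momenta $P_j=g(\partial_j,v)$ and the norm $g(v,v)$ are constant. Therefore

$$\dot\rho^2\le\frac{\Delta_\rho}{S}\left(g(E,v)^2+g(v,v)\right)=\frac{(\xi P_0+P_1)^2}{S^2}+\frac{\Delta_\rho}{S}\,g(v,v),$$

and the right side is bounded.

On a finite affine interval, $\rho$ is then bounded. So is the positive definite norm $g(v,v)+2g(E,v)^2$, and hence so is $t$. The velocity stays in a compact subset of the tangent bundle, and the geodesic extends. ∎

For other parameter values, including $k>0$, the function $\Delta_\rho$ may vanish. The substitutions $d\psi_0\to d\psi_0-\xi\,d\rho/\Delta_\rho$ and $d\psi_1\to d\psi_1-d\rho/\Delta_\rho$ remove it from the denominators. Its zeros are therefore Killing horizons, and there is still no curvature singularity as long as $\chi_0<\pi/2$. By Section 3.2, these spacetimes with $\beta=1$ violate the null energy condition.

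## 5. CONCLUSION

The table compares the solutions of $R=k$ in the classes considered.

| Class of metrics | Solutions of $R=k$ |
|---|---|
| Two-function ansatz of [1] | The quartic family (8) with $\beta=0$ |
| Carter's four-function class | Exactly the families I–V, including (10) and its complete members |
| All separable metrics that are asymptotically flat or (A)dS | Only spherically symmetric, constant curvature, or Kerr–Newman–(A)dS metrics |

The family of [1] thus has a strictly larger separable extension, in which the ring singularity can be absent. Under the asymptotic conditions of Section 4, no separable extension contains a new rotating solution.

Theorem 2 assumes that the separable coordinates are adapted to infinity and that the radial functions are analytic there. We have not removed these assumptions, nor classified the general metric (1) without asymptotic conditions.

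## APPENDIX: SPACETIME CONVENTION

We use the signature $(-+++)$ and the convention in which the round sphere has positive scalar curvature. Let $\tilde g=g/S$ and $\mathcal W=|D|^{-1/2}$. The base metric $\epsilon\,dx^2+dy^2$ is flat, so reduction along the two Killing directions gives

$$\tilde R=-2\nabla^2\ln\mathcal W-|\nabla\ln\mathcal W|^2-\tfrac14\left[\epsilon\,\mathrm{tr}\big((M^{-1}M_x)^2\big)+\mathrm{tr}\big((M^{-1}M_y)^2\big)\right].$$

For $2\times2$ matrices,

$$\mathrm{tr}\big((M^{-1}M_x)^2\big)=(D_x/D)^2-2\det M_x/D.$$

The conformal transformation law is

$$SR=\tilde R-3\left(\nabla^2\ln S+\nabla\ln\mathcal W\cdot\nabla\ln S\right)-\tfrac32|\nabla\ln S|^2.$$

Together these give (2).

## References

1. R. F. Assafari, E. S. Fadhilla, B. E. Gunara, Hasanuddin and A. Wiliardy, arXiv:1606.02805.
2. B. Carter, Commun. Math. Phys. **10** (1968) 280.
3. J. F. Plebański, Ann. Phys. **90** (1975) 196.
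4. A. N. Aliev and A. E. Gümrükçüoğlu, arXiv:hep-th/0502223.
5. G. D. Esmer and S. Türkmen, arXiv:2611.25992.
6. S. Benenti and M. Francaviglia, Gen. Rel. Grav. **10** (1979) 79.
7. T. Johannsen, arXiv:1501.02809.
8. G. O. Papadopoulos and K. D. Kokkotas, Class. Quantum Grav. **35** (2018) 185014.
9. Z. Carson and K. Yagi, arXiv:2002.01028.
10. A. Anabalón and C. Batista, arXiv:1602.02037.
11. D. Gal'tsov and R. Karsanov, arXiv:2503.06589.
12. J. Baines, arXiv:2606.14076.
13. K. A. Bronnikov and S.-W. Kim, arXiv:gr-qc/0212112.
14. R. Whisker, arXiv:0810.1534.
15. H. D. Wahlquist, Phys. Rev. **172** (1968) 1291.
16. K. Hinoue, T. Houri, C. Rugina and Y. Yasui, arXiv:1402.6904.
17. S. de Haro, K. Skenderis and S. N. Solodukhin, Commun. Math. Phys. **217** (2001) 595.
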